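\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\sExt}{\mathcal{E}xt}
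\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\subhead}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}

\noindent{\bf Extension of vector bundles and negativity of the boundary}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The Lefschetz theorems of SGA2 [G2] rest on an existence statement: under suitable depth conditions, a formal vector bundle along a hyperplane section of a projective scheme extends to a Zariski neighbourhood. Hamm [Ha] proved such a statement for quasi-projective schemes.

Let $k$ be a field, $X$ a projective $k$-scheme, $D$ an ample effective Cartier divisor and $Z\subset D$ a closed subset. Put $W=D\setminus Z$ and $D_n=nD$, and let $\hat X$ be the completion of $X$ along $D$. For a quasi-projective scheme $X\setminus Y$ and a hyperplane $H$ one takes $D=X\cap H$ and $Z=Y\cap H$. We say that $(X,D,Z)$ has \emph{property} (L) if
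$$\varinjlim \Vect U\ \simeq\ \Vect(\hat X\setminus Z)\ \simeq\ \varprojlim \Vect(D_n\setminus Z)$$
and the first bijection is induced by an equivalence of categories. Here $U$ runs through the open neighbourhoods of $W$ in $X$, and $\Vect$ is the set of isomorphism classes of vector bundles. We write $\bar x$ for the closure of a point $x$. With its hypothesis rewritten by means of [Ha] Lemme 2.1, Hamm's result reads:

\begin{theorem}[{[Ha]} Th.\ 1.3, Cor.\ 4.3]
Suppose that $\depth\cO_{D,w}\ge2$ at the closed points $w\in W$, and that $\depth\cO_{X,x}+\dim\bar x-\dim\bar z\ge4$ for all $x\in X\setminus Y$ and $z\in\bar x\cap Z$. Then {\rm(L)} holds.
\end{theorem}

There are algebraization theorems with weaker depth hypotheses, imposed only outside $D$; see M.~Raynaud [R] and [St]. For a normal variety $X$ they still require $\operatorname{codim}_XZ\ge4$. In codimension $3$, Baranovsky [Ba] studied the analogous problem over a complete local ring. He gave a criterion for an individual bundle to be algebraic, and examples of bundles that are not.

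We show that (L) remains true in codimensions $3$ and $2$ if $Z$ is not too positively embedded in $D$. The condition is global along $Z$, so it is invisible to depth.

\head{Definition:} Let $T\subset D$ be closed of pure dimension $e\ge1$, with irreducible components $T_\alpha$. For a coherent sheaf $\cG$ with support in $T$, let $\rk\cG$ be the sum of its lengths at the generic points of $T$. A \emph{degree} on $T$ is a real function $\deg$ on these sheaves, additive in short exact sequences, such that
\begin{itemize}
\item $\deg\cG=0$ if $\dim\cG\le e-2$, and $\deg\cG\ge0$ if $\dim\cG=e-1$;
\item $\deg\cO_{T_\alpha}(D)>\deg\cO_{T_\alpha}$ for all $\alpha$.
\end{itemize}
We call $T$ \emph{semi-negative} in $D$ if there are a degree and a constant $C$ such that
$$\deg\cO_Q\ge-C\rk\cO_Q$$
for all closed subschemes $Q\subset D$ with support in $T$.

\medskip
For a curve one can take $\deg=\chi$. The condition then says that the genus of the multiple structures on $T$ grows at most linearly with their multiplicity. Further examples are given in Proposition 2.3. Our main result is proved in section 4:

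\begin{theorem}
Let $T$ be a union of irreducible components of $Z$ which is empty or semi-negative in $D$. Suppose that $\cO_{X,\zeta}$ is $(S_2)$ of dimension $3$ at the generic points $\zeta$ of $T$. Suppose also that every $x\in X\setminus D$ with $\depth\cO_{X,x}\le1$ and $\bar x\cap W\neq\emptyset$ satisfies:\\
{\rm(A)} $\depth\cO_{X,x}+\dim\bar x\ge3$,\\
{\rm(B)} $\depth\cO_{X,x}+\dim\bar x-\dim\bar z\ge4$ for all $z\in\bar x\cap Z$ other than the generic points of $T$.\\
Then {\rm(L)} holds.

In particular, {\rm(L)} holds if $X$ is a normal variety of dimension $\ge3$, $\operatorname{codim}_XZ\ge3$, and the union of the components of $Z$ of codimension $3$ is empty or semi-negative in $D$.
\end{theorem}

The case $T=\emptyset$ contains Theorem 1.1 and is of the type treated in [R] and [St]. The new case is $T\ne\emptyset$. For instance, let $X=\PP^4_{\mathbb C}$ and let $Z$ be a line. Then (L) fails if $D$ is a hyperplane, but it holds if $D$ is a smooth cubic in which $Z$ has trivial normal bundle.

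Both assertions follow from the next theorem. It shows that for a curve in a normal threefold, semi-negativity is exactly the right condition on the pair $(D,Z)$.

\begin{theorem}
Let $k$ be algebraically closed, $D$ a normal projective threefold, $L$ an ample line bundle on $D$, and $T\subset D$ closed of pure dimension $1$. The following are equivalent:\\
a) there is a $C$ with $\chi(\cO_Q)\ge-C\rk\cO_Q$ for all closed subschemes $Q\subset D$ with support in $T$,\\
b) $(X,D,T)$ has property {\rm(L)} for every projective $X$ containing $D$ as an ample Cartier divisor,\\
c) $(X,D,T)$ has property {\rm(L)} for the projective cone $X$ over $(D,L)$,\\
d) $H^1(D\setminus T,L^{-\nu})=0$ for $\nu\gg0$.
\end{theorem}

In every dimension we obtain the weakest possible condition on the normal bundle. A class $\gamma\in N_1(T)_{\mathbb R}$ is called movable if it is non-negative on effective divisors.

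\begin{theorem}
Let $T$ be a smooth connected complex projective variety of dimension $\ge1$, and $N$ a vector bundle of rank $2$ on $T$. The following are equivalent:\\
a) $(X,D,T)$ has property {\rm(L)} whenever $X$ is a normal projective variety and $T$ is regularly embedded in $D$ with normal bundle $N$,\\
b) $H^0(T,N^{\otimes b}\otimes A^{-1})=0$ for all $b\ge1$ and all ample line bundles $A$,\\
c) there is a movable class $\gamma\ne0$ with $c_1(\cF)\cdot\gamma\le0$ for all subsheaves $\cF\subset N$.
\end{theorem}

In view of Theorem 1.3 one might hope that the vanishing of $H^0$ and $H^1$ of the negative twists of $\cO_W$ always implies (L). This is false already for a smooth fourfold $D$ (Proposition 5.1).

Finally we treat the case where $Z$ is a divisor in $D$.

\begin{theorem}
Let $k$ be algebraically closed and $X$ a normal Cohen--Macaulay projective variety of dimension $\ge4$. Let $Y$ be an effective Cartier divisor such that $Z=Y\cap D$ is irreducible of codimension $2$ in $X$. If $\cO_X(-Y)|Z$ is nef, then {\rm(L)} holds.
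\end{theorem}

We do not obtain a necessary and sufficient condition for an individual $X$. For $\dim T\ge2$ we also do not know whether property (L) for all $X$ forces $T$ to be semi-negative in a given $D$.

The proofs use Grothendieck's chains of liftable sections and of obstructions ([G1] $0_{III}$ 13.7.7, [G2] IX). It is Baranovsky's observation that these chains become stationary once they do so in codimension two in $D$ ([Ba] \S2.3); Lemma 2.1 b) and Step 1 of Theorem 3.3 are graded versions of his argument. The new point is Step 2. The $n$-th quotients of the two chains differ by a twist with $\cO(nD)$, and semi-negativity leaves no room for such a twist when $n$ is large. The counterexamples in section 5 b) are global versions of Serre's line bundle $\exp(1/xy)$ [Se] and of Drinfeld's formal variant ([Ba] \S2.2).

\section{Finiteness conditions and degree conditions}

Until the end of section 4 we assume that $X\subset\PP=\operatorname{Proj}R$, where $R=k[x_0,\dots,x_r]$, and that $D$ is defined by a linear form $f$. This is achieved by replacing $D$ with a multiple, which affects neither (L) nor semi-negativity (see part b)). Let $j:\PP\setminus Z\to\PP$ be the inclusion and $\fa\subset R$ the ideal of $Z$. If $Z=\emptyset$, then $\fa$ is the irrelevant ideal and $\dim Z=-1$. Put $H^i_*(\cP)=\bigoplus_{m\in\mathbb Z}H^i(\PP\setminus Z,\cP(m))$.

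\subhead{a) Finiteness conditions}

We use the following case of Grothendieck's finiteness theorem ([G2] VIII 2.3).

\head{(F)} Let $M$ be a finite module over a quotient of a regular noetherian ring. Suppose that $M$ is $(S_q)$, that its localizations are equidimensional, and that $V(\mathfrak b)\cap\Supp M$ has codimension $>q$ in $\Supp M$. Then $H^i_{\mathfrak b}(M)$ is finite for $i\le q$.

\medskip
We also use duality on $\PP$ ([HL] \S1.1). For $\cG$ coherent of dimension $\le m$, with $m$ understood, put $\cG^\vee=\sExt^{r-m}(\cG,\omega_\PP)$. This sheaf is zero, or pure of dimension $m$ and $(S_2)$. The map $\cG\to\cG^{\vee\vee}$ is bijective wherever $\cG$ is pure of dimension $m$ and $(S_2)$. For $i>0$ the sheaf $\sExt^{r-m+i}(\cG,\omega_\PP)$ has dimension $\le m-i$, and $\le m-i-1$ if $\cG$ is pure of dimension $m$.

\begin{lemma}
Let $\cP$ be coherent on $\PP\setminus Z$ and pure of dimension $d\ge1$, and let $\dim Z\le d-2$. Put $P=H^0_*(\cP)$ and $M=H^1_*(\cP)$.\\
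a) The $R$-modules $P$ and $(0:_M\fa^c)$, $c\ge1$, are finite.\\
b) Let $M'\subset M$ consist of the elements whose support in $\operatorname{Spec}R$ has dimension $\le d-2$. If $\cP$ is $(S_2)$, then $M'$ is finite.
\end{lemma}

\head{Proof:} a) Choose a finite graded module $P_0$ inducing $\cP$, all of whose associated primes have dimension $d+1$. Then $P/P_0=H^1_\fa(P_0)$ is finite by (F). We have $H^0_\fa(P)=H^1_\fa(P)=0$ and $H^2_\fa(P)=M$. Hence $(0:_M\fa^c)=\operatorname{Ext}^2_R(R/\fa^c,P)$, which is finite.

b) By a), $M$ has finitely many associated primes. Let $\mathfrak b\supset\fa$ be the intersection of those of dimension $\le d-2$. Then $M'=H^0_{\mathfrak b}(H^2_\fa(P))=H^2_{\mathfrak b}(P)$. The module $P$ is unmixed of dimension $d+1$. It is $(S_2)$, because it has depth $\ge2$ along $V(\fa)$. So (F) applies. \qed

\subhead{b) Degree conditions}

Let $\deg$ be a degree on $T$. If an additive function vanishes on sheaves of dimension $<i$, then on sheaves of dimension $\le i$ it is a linear form in the lengths at the $i$-dimensional points. We apply this first to $\deg$ with $i=e-1$, and then to $\cG\mapsto\deg\cG(D)-\deg\cG$ with $i=e$. This gives constants $0<\varepsilon\le\varepsilon'$ such that
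\begin{equation}
\varepsilon\, n\rk\cG\ \le\ \deg\cG(nD)-\deg\cG\ \le\ \varepsilon' n\rk\cG\qquad(n\ge0).
\end{equation}
A quotient of $\cO_{aD}$ is filtered by quotients of the sheaves $\cO_D(-iD)$, $0\le i<a$. So by (1), $T$ is semi-negative in $D$ if and only if it is so in $aD$.

\begin{lemma}
Let $T\subset Z$ be semi-negative in $D$, of dimension $e$, and let $c\ge1$.\\
a) For every coherent sheaf $\cF$ on $D_c$ there is a $C$ such that $\deg\cQ\ge-C\rk\cQ$ for all quotients $\cQ$ of $\cF$ with support in $T$.\\
b) Suppose that $\dim Z=e$. Let $\cP$ be coherent on $D_c\setminus Z$, pure of dimension $e+2$ and $(S_2)$. Then there is a $C$ such that $\deg\cR\le C\rk\cR+C$ for all coherent subsheaves $\cR\subset R^1j_*\cP$ with support in $T$.
\end{lemma}

\head{Proof:} a) Filter $\cF$ by finitely many quotients of sheaves $\cO_D(-a)$. Take the induced filtration on $\cQ$ and use (1).

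b) The sheaf $\cF=j_*\cP$ is coherent, $\cH^i_Z\cF=0$ for $i<2$, and $\cH^2_Z\cF=R^1j_*\cP$. The inclusion of $\cR$ therefore defines a morphism $\cR[-2]\to\cF$ in the derived category of $\PP$. Applying $\sExt^{r-e-2}(-,\omega_\PP)$ gives a map $\cF^\vee\to\cR^\vee$. At a generic point $\zeta$ of $T$ it is Matlis dual to the injection $\cR_\zeta\to H^2_\zeta(\cF)$, so it is surjective there. Its cokernel thus has rank $0$ and degree $\ge0$. By a), applied to $\cF^\vee$,
$$\deg\cR^\vee\ge-C_1\rk\cR .$$

For $\cG$ with support in $T$ consider the additive function
$$\varphi(\cG)=\deg\cG+\sum_{i\ge0}(-1)^i\deg\sExt^{r-e+i}(\cG,\omega_\PP).$$
If $\dim\cG\le e-1$, then $\cG$ and $\sExt^{r-e+1}(\cG,\omega_\PP)$ have the same lengths at the $(e-1)$-dimensional points, and the other terms vanish. So $\varphi(\cG)=0$ in that case. Hence $|\varphi(\cG)|\le C_2\rk\cG$ for all $\cG$.

Let $\cR'\subset\cR$ be the largest subsheaf of dimension $<e$. The quotient $\cR/\cR'$ is pure or zero, and its dual is $\cR^\vee$. Therefore
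$$\deg(\cR/\cR')=\varphi(\cR/\cR')-\deg\cR^\vee\le(C_1+C_2)\rk\cR .$$
Finally, $\cR'$ lies in $\cH^0_T(\widetilde{M'})$, which is coherent of dimension $<e$ by Lemma 2.1 b). So $\deg\cR'$ is at most the degree of this fixed sheaf. \qed

\begin{proposition}
Let $T\subset D$ be closed of pure dimension $\ge1$. Then $T$ is semi-negative in each of the following cases.\\
a) There is a morphism $g:D\to D'$ of projective schemes which maps every component of $T$ onto the same subvariety $T'$, with $\dim T'<\dim T$ and $T=g^{-1}(T')$ as sets.\\
b) $k=\mathbb C$, and $T$ is smooth, connected and regularly embedded in $D$, with a normal bundle $N$ satisfying condition c) of Theorem 1.4.
\end{proposition}

\head{Proof:} An additive function on coherent $\cO_T$-modules extends uniquely to sheaves with support in $T$, by filtration.

a) Let $\eta$ be the generic point of $T'$ and $s=\dim T_\eta\ge1$. Let $\deg\cG$ be the coefficient of $m^{s-1}$ in $\chi(T_\eta,\cG_\eta(m))$. This is a degree, and both $\deg$ and $\rk$ can be computed over $\operatorname{Spec}\cO_{D',\eta}$. There $\cO_Q$ is killed by a power of $\mathfrak m_\eta$, so it is filtered by quotients of $\cO_{g^{-1}(\eta)}$. Filter the latter sheaf by finitely many pieces, each of dimension $<s$ or torsion-free of rank one on a component of $T_\eta$. A quotient of such a piece is the piece itself, or has rank $0$ and degree $\ge0$. The bound follows.

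b) Put $\deg\cG=c_1(\cG)\cdot\gamma$. The maximal slope with respect to a movable class is additive in tensor products of vector bundles ([GKP] Theorem 4.2). So all subsheaves of $N^{\otimes b}$ have degree $\le0$, and all quotients of $(N^*)^{\otimes b}$ have degree $\ge0$. The powers of the ideal of $T$ filter $\cO_Q$ by such quotients. \qed

\section{Consequences for formal sheaves}

In this section $\cS$ is a coherent sheaf on $\hat X\setminus Z$ without $f$-torsion, and $\cS_n=\cS/f^n\cS$. We call $\cS$ \emph{algebraic} if it is induced by a coherent sheaf on $X$.

\subhead{a) Lifting of sections}

Put $H^0_*(\cS)=\bigoplus_mH^0(\hat X\setminus Z,\cS(m))$, and let $\cS^{\rm alg}$ be the associated quasi-coherent sheaf on $X$.

\begin{lemma}
a) If $H^0_*(\cS_1)$ is finite over $R$, so is $H^0_*(\cS)$.\\
b) If $H^0_*(\cS)$ is finite, then $(\cS^{\rm alg})^\wedge\to\cS$ is injective on $\hat X\setminus Z$. It is therefore bijective if $H^0_*(\cS)$ generates $\cS$, for instance if $\cS$ is algebraic.\\
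c) Let $\cS\to\cS'$ be a morphism between two sheaves as in b). If $\cS$ is algebraic, so is the kernel.
\end{lemma}

\head{Proof:} We have $H^0_*(\cS)/fH^0_*(\cS)\subset H^0_*(\cS_1)$. In a), a section of $\cS(m)$ with $m\ll0$ is divisible by every power of $f$, so it is zero. The graded Nakayama lemma then applies. In b), the same inclusion shows that the map is injective modulo $f$. As $\cS$ has no $f$-torsion, the kernel is $f$-divisible, hence zero. For c), use b) and the left exactness of $\cS\mapsto(\cS^{\rm alg})^\wedge$. \qed

\medskip
Define
\begin{align*}
I_n&=\operatorname{im}\big(H^0_*(\cS_n)\to H^0_*(\cS_1)\big),\\
B_n&=\ker\big(f^{n-1}:H^1_*(\cS_1)\to H^1_*(\cS_n)(n-1)\big).
\end{align*}
The $I_n$ decrease and the $B_n$ increase, with $B_1=0$. The associated sheaves $\cI_n\subset j_*\cS_1$ and $\cB_n\subset R^1j_*\cS_1$ are given by the same formulas, with $R^ij_*$ in place of $H^i_*$.

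\begin{lemma}
a) $B_{n+1}/B_n\simeq(I_n/I_{n+1})(n)$.\\
b) If $I_n=I_{n_0}$ for all $n\ge n_0$, then $H^0_*(\cS_{n+n_0})$ and $H^0_*(\cS)$ have the same image in $H^0_*(\cS_n)$, for every $n$.
\end{lemma}

\head{Proof:} a) The sequence $0\to\cS_1(-n)\to\cS_{n+1}\to\cS_n\to0$ identifies $B_{n+1}(-n)$ with the cokernel of $H^0_*(\cS_{n+1})\to H^0_*(\cS_n)$. Multiplication by $f$ maps the sequence for $n-1$ into this one. So $B_n(-n)$ corresponds to the image of $fH^0_*(\cS_{n-1})$, which is the kernel of $H^0_*(\cS_n)\to H^0_*(\cS_1)$. The quotient is $I_n/I_{n+1}$.

b) Let $s\in H^0_*(\cS_q)$ be homogeneous, $q\ge n_0$. We claim that some $s'\in H^0_*(\cS_{q+1})$ is congruent to $s$ modulo $f^{q-n_0+1}$. Since $I_q=I_{q+1}$, there is an $s''\in H^0_*(\cS_{q+1})$ with $s-s''=fs_1$, where $s_1\in H^0_*(\cS_{q-1})$. If $q=n_0$, take $s'=s''$. Otherwise apply the claim inductively to $s_1$, and take $s'=s''+fs_1'$. Iterating the claim gives an $f$-adically convergent sequence, whose limit is the required section. \qed

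\medskip
This proof uses only long exact sequences. It applies equally to $R^ij_*$ on any affine chart, and we shall use it in that form in section 6.

\subhead{b) Extension of formal sheaves}

\begin{theorem}
Let $d\ge2$ and $\dim Z\le d-2$. Suppose that the union $T$ of the $(d-2)$-dimensional components of $Z$ is empty or semi-negative in $D$. If $\cS_1$ is pure of dimension $d$ and the stalks of $\cS$ are $(S_2)$, then $\cS$ is algebraic.
\end{theorem}

\head{Proof:} Let $Z^+$ be the union of $Z$ and the locus where $\cS_1$ is not $(S_2)$. Since $\cS_1$ is pure, $\dim Z^+\le d-2$. In Steps 1--3 we form $j$, $\fa$, $H^i_*$, $I_n$, $B_n$ with $Z^+$ in place of $Z$. Put $\cG_n=\cI_n/\cI_{n+1}$, and call the $(d-2)$-dimensional points of $Z^+$ \emph{critical}. By Lemmas 2.1 a) and 3.2 a), all $I_n$ and $B_n$ are finite.

\medskip
\emph{Step 1. Let $h\in R$ be homogeneous. Suppose that, for $n\gg0$, $\cG_n$ vanishes at every critical point where $h\ne0$. Then the chain of localizations $(B_n)_h$ is stationary.}

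Put $B=\bigcup B_n\subset M=H^1_*(\cS_1)$. At the critical points in question $B$ is finite, so it is killed there by some $\fa^c$. Thus no associated prime of $\fa^cB_h$ is critical, which means that $\fa^cB_h\subset M'_h$. By Lemma 2.1 b), a power of $\fa$ kills $M'$. So a power of $\fa$ kills $B_h$, and $B_h$ is finite by Lemma 2.1 a).

\medskip
\emph{Step 2. For $n\gg0$, $\cG_n$ vanishes at all critical points.}

At a critical point $w\in W$, the modules $\cI_{n,w}$ contain $\cS_{1,w}$, which has finite colength in $(j_*\cS_1)_w$. So the chain is stationary at $w$. The remaining critical points are the generic points of $T$, and we may assume $T\ne\emptyset$.

Apply Step 1 to generators $h$ of the ideal of $T$. We find an $n_0$ such that $\cG_n$ has support in $T$ for all $n\ge n_0$. For $n>n_0$ put
$$\cQ=\cI_{n_0}/\cI_n,\qquad \cR=\cB_n/\cB_{n_0}\ \subset\ R^1j_*\cS_{n_0}(n_0-1).$$
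The sheaf $\cQ$ is filtered by the $\cG_i$ with $n_0\le i<n$. By Lemma 3.2 a), $\cR$ is filtered by the $\cG_i(i)$. The sheaf $\cS_{n_0}$ is pure and $(S_2)$ outside $Z^+$. So (1) and Lemma 2.2 give a constant $C$, independent of $n$, with
$$\varepsilon\sum_{i=n_0}^{n-1}i\rk\cG_i\ \le\ \deg\cR-\deg\cQ\ \le\ C\sum_{i=n_0}^{n-1}\rk\cG_i+C .$$
Hence the partial sums of $\sum_i(\varepsilon i-C)\rk\cG_i$ are bounded above. The ranks are non-negative integers, so $\rk\cG_i=0$ for $i\gg0$.

\medskip
\emph{Step 3. $\cS$ is algebraic outside $Z^+$.}

By Step 1 with $h=1$, the chains $B_n$ and $I_n$ are stationary. Outside $Z^+$ we have $\cI_n=\cS_1$. So by Lemma 3.2 b) and Nakayama's lemma, $H^0_*(\cS)$ generates $\cS$ there. By Lemma 3.1, $\cS^{\rm alg}$ is coherent and induces $\cS$ on $\hat X\setminus Z^+$.

\medskip
\emph{Step 4. Passage from $Z^+$ to $Z$.}

The sheaf $\cS^{\rm alg}$ of Step 3 has dimension $d+1$ and no $f$-torsion. At the points of $D\setminus Z^+$ it is pure and $(S_2)$, by faithful flatness of completion. So $\cF=(\cS^{\rm alg})^{\vee\vee}$ also induces $\cS$ on $\hat X\setminus Z^+$. Moreover $\hat\cF$ satisfies the same hypotheses as $\cS$.

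It remains to see that such a sheaf is the direct image of its restriction to $\hat X\setminus Z^+$. On an affine open subset $\operatorname{Spf}A$ of $\hat X\setminus Z$, it is given by a locally equidimensional $(S_2)$-module $E$. The ideal $\mathfrak b$ of $Z^+$ has codimension $\ge3$ in $\Supp E$. So $H^0_{\mathfrak b}(E)=H^1_{\mathfrak b}(E)=0$, and $H^2_{\mathfrak b}(E)$ is finite by (F), hence killed by a power of $f$. Therefore $H^0_{\mathfrak b}(E/f^nE)=0$, and the inverse system $H^1_{\mathfrak b}(E/f^nE)=H^2_{\mathfrak b}(E)[f^n]$ is essentially zero. This gives
$$E=\varprojlim H^0(\operatorname{Spec}A\setminus V(\mathfrak b),E/f^nE),$$
as required. \qed

\section{Consequences for algebraic vector bundles}

Let $\cA$ be a coherent sheaf on $X$ without $f$-torsion, and choose a primary decomposition of $0\subset\cA$. Let $\cA_{(m)}$ be the quotient of $\cA$ by the intersection of the components whose associated point $x$ satisfies $\dim\bar x=m$ and $\bar x\cap W\ne\emptyset$. Put
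$$\cA^+=\bigoplus_m\cA_{(m)}^{\vee\vee}.$$
The map $\cA\to\cA^+$ is injective in a neighbourhood of $W$. The associated points of $\cA^+$ are among those of $\cA$. The $m$-th summand is $(S_2)$, and modulo $f$ it is zero or pure of dimension $m-1$.

\begin{lemma}
Assume the hypotheses of Theorem 1.2. Let $\cC$ be the cokernel of $\cO_X\to\cO_X^+$ modulo its $f$-power torsion, and let $\cE$ be a vector bundle on $\hat X\setminus Z$. Then $\cE\otimes\cO_X^+$ is algebraic, and the modules $H^0_*(\cE_1\otimes\cO_X^+)$ and $H^0_*(\cE_1\otimes\cC^+)$ are finite.
\end{lemma}

\head{Proof:} We treat each summand separately, replacing $Z$ by its intersection $Z_m$ with the support of that summand.

Let $\zeta$ be a generic point of $T$ and $e=\dim T$. The ring $\cO_{X,\zeta}$ is catenary and $(S_2)$, so it is equidimensional without embedded primes. Hence every associated point $x$ of $X$ that specializes to $\zeta$ has $\dim\bar x=e+3$. Its closure meets $W$, since $\zeta$ is a generic point of $Z$. It follows that $\cO_X\to\cO_X^+$ is bijective at $\zeta$, and that $\zeta$ lies in the support of the summand $m=e+3$ only.

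By (A), the non-zero summands of $\cO_X^+$ have $m\ge3$. By (B), the components of $Z_m$ have dimension $\le m-4$, except for those of $T$ when $m=e+3$. So Theorem 3.3 and Lemma 2.1 a) apply with $d=m-1$.

Now let $x$ be an associated point of $\cC$ with $\bar x\cap W\ne\emptyset$. Then $x\notin D$, and $0\to\cO_{X,x}\to\cO^+_{X,x}\to\cC_x\to0$ is exact. If $\depth\cO_{X,x}\ge2$, then $x$ would be associated to $\cO_X^+$, hence to $\cO_X$, which is absurd. So $\depth\cO_{X,x}\le1$. Also $\bar x$ contains no generic point $\zeta$ of $T$, since $\cC_\zeta=0$. By (A) and (B), $\dim\bar x\ge2$ and $\dim(\bar x\cap Z)\le\dim\bar x-3$. So Lemma 2.1 a) applies to the summands of $\cE_1\otimes\cC^+$. \qed

\head{Proof of Theorem 1.2:} \emph{Existence.} Let $\cE$ be a vector bundle on $\hat X\setminus Z$. By Lemmas 4.1 and 3.1, the kernel $\cE'$ of $\cE\otimes\cO_X^+\to\cE\otimes\cC^+$ is induced by a coherent sheaf $\cF'$ on $X$. We have $f^c\cE'\subset\cE\subset\cE'$ for some $c$. So $\cE'/\cE$ is a coherent quotient of $\cF'$ on $X\setminus Z$. The kernel of $\cF'\to\cE'/\cE$ has completion $\cE$, and it is therefore locally free near $W$.

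\emph{Full faithfulness.} Let $\cV$ be a vector bundle on a neighbourhood of $W$. We must show that its formal sections are exactly the germs of sections along $W$. A section with zero completion vanishes near $W$. Conversely, the module $H^0_*(\hat\cV)\subset H^0_*(\hat\cV\otimes\cO_X^+)$ is finite. There is a natural map $\cV\to\hat\cV^{\rm alg}$. Its completion, followed by the injection of Lemma 3.1 b), is the identity of $\hat\cV$. So this map is an isomorphism near $W$. Every formal section of $\cV$ is a section of $\hat\cV^{\rm alg}$, hence of $\cV$ near $W$.

\emph{The second bijection.} Surjectivity is clear. Let $\cE,\cE'$ be formal bundles with $\cE_n\simeq\cE'_n$ for all $n$, and put $\cH=\mathcal{H}om(\cE,\cE')$. By Artin--Rees there is a $c$ such that $\cH_{n+c}\to\cH_n$ factors through the image of $\cH_{n+c}$ in $\cH_{n+c}\otimes\cO_X^+$. By Lemma 4.1 this last sheaf has a finite-dimensional space of sections. So the system $H^0(W,\cH_n)$ satisfies the Mittag-Leffler condition. For $n\gg0$, the reduction modulo $f$ of an isomorphism $\cE_n\to\cE_n'$ therefore lifts to a morphism $\cE\to\cE'$. This is an isomorphism by Nakayama's lemma.

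For the last assertion of the theorem, note that on a normal variety the points of depth $\le1$ have depth equal to their codimension. \qed

\section{Necessity of the conditions}

The projective cone over $(D,L)$ is $X=\operatorname{Proj}\big(\bigoplus_{\nu\ge0} H^0(D,L^\nu)\big)[f]$. The complement of its vertex is the total space of $L$, and $D=\{f=0\}$ is the zero section. The cone is normal if $D$ is.

\subhead{a) Curves}

\head{Proof of Theorem 1.3:} a) $\Rightarrow$ b): $X$ is normal along the normal Cartier divisor $D$, and $\chi$ is a degree on $T$. So Theorem 1.2 applies.

b) $\Rightarrow$ c) is clear.

c) $\Rightarrow$ d): On the cone,
$$H^1(\hat X\setminus T,\cO(mD))=\prod_{i\ge0}H^1(W,L^{m-i})f^i .$$
If d) fails, choose non-zero classes $\xi_i\in H^1(W,L^{-\nu_i})$ with $\nu_i>0$ and $\nu_{i+1}-\nu_i\to\infty$. Put $\xi=\sum\xi_if^{\nu_i}$. By (L), the extension of $\cO$ by $\cO$ defined by $\xi$ is algebraic. So $\xi$ comes from $H^1(U,\cO)$ for an open set $U$ with $U\cap D=W$.

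Write $U$ as a finite union of affine sets $\{h\ne0\}$, with $h\in H^0(X,\cO(mD))$. After replacing the $h$ by powers, we may assume that $h\xi=0$ and that $L^m$ is very ample. Expand $h=h_0+h_1f+\dots+h_mf^m$. For $i\gg0$ the coefficient of $f^{\nu_i}$ in $h\xi$ is $h_0\xi_i$, so $h_0\xi_i=0$. The common zero set of the $h_0$ is $T$.

Embed $D$ by $|L^m|$ and apply Lemma 2.1 a) to $\cP=\bigoplus_{0\le a<m}L^a|W$. It shows that the $\xi_i$ with $i\gg0$ lie in a finite graded module. This is impossible, since their degrees tend to $-\infty$.

d) $\Rightarrow$ a): The canonical sheaf $\omega$ of $D$ is reflexive. So it embeds in a sum of copies of some $L^a$ with torsion-free cokernel. By d) and Lemma 2.1 a), there is a $\nu>0$ such that $H^1(W,\omega\otimes L^{-\nu})$ is finite-dimensional. Then so is $H^2_T(D,\omega\otimes L^{-\nu})$.

Let $\omega^\bullet$ be the dualizing complex, shifted so that $\cH^0(\omega^\bullet)=\omega$. Since $D$ is a normal threefold, its only other cohomology sheaf is $\cH^1$, which has finite support. So $H^2_T(D,\omega\otimes L^{-\nu})$ surjects onto
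$$H^2_T(D,\omega^\bullet\otimes L^{-\nu})=\varinjlim_Q\operatorname{Ext}^2(\cO_Q,\omega^\bullet\otimes L^{-\nu})=\varinjlim_QH^1(\cO_Q\otimes L^\nu)^* .$$
The transition maps are injective because $\dim Q\le1$. Hence $h^1(\cO_Q\otimes L^\nu)\le C_0$ for all $Q$, and $\chi(\cO_Q)\ge-C_0-\nu\,(L\cdot Q)$. This gives a) when $\rk\cO_Q\ge1$. When $\rk\cO_Q=0$ we have $\chi(\cO_Q)\ge0$. \qed

\subhead{b) Normal bundles}

\head{Proof of Theorem 1.4:} Assume c). Then a) follows from Proposition 2.3 b) and Theorem 1.2. We saw there that all subsheaves of $N^{\otimes b}$ have $\gamma$-degree $\le0$. Ample classes have positive $\gamma$-degree, so b) holds.

Now assume that c) fails. Consider the convex cone in $N^1(T)_{\mathbb R}$ spanned by $\det N$ and the saturated invertible subsheaves of $N$. It meets the open cone of big classes, since otherwise a separating linear form would be a class $\gamma$ as in c). So some combination of these generators is big. By openness we may take its coefficients to be positive integers, with $\det N$ occurring. Two distinct saturated subsheaves $\cM_1,\cM_2$ give an injection $\cM_1\otimes\cM_2\to\det N$, so we may replace their product by $\det N$. Repeating this, we find an invertible $\cM\subset N$ and integers $u\ge0$, $v\ge1$ such that $\cM^u\otimes(\det N)^v$ is big.

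Let $p:D\to T$ be the bundle of lines in $N\oplus\cO_T$. It has tautological sections $w$ of $p^*N(1)$ and $z$ of $\cO(1)$. The zero scheme of $w$ is a copy of $T$ with normal bundle $N$. Choose an ample $A$ such that $L=p^*A(1)$ is ample. After multiplying $(u,v)$ by a large integer, there is a non-zero section
$$\tau\in H^0(T,\cM^u\otimes(\det N)^v\otimes A^{-1})\subset H^0(T,N^{\otimes(u+2v)}\otimes A^{-1}).$$
So b) fails. We show that (L) fails for the cone $X$ over $(D,L)$.

Put $\Lambda=\det(p^*N(1))$ and $q=u+v$. The Koszul complex of $w$ defines a class $\kappa\in H^1(W,\Lambda^{-1})$. Let $y$ be the image of $w$ in $p^*(\det N\otimes\cM^{-1})(1)$, and put
$$\sigma=\tau\,y^uz^{2q-u-1}\in H^0(D,\Lambda^q\otimes L^{-1}).$$
Let $X'$ be the finite flat cover of the total space of $L$ given by $t^q=\sigma f$, where $t$ is a section of the pull-back of $\Lambda$. On the $f$-adic completion of $X'$, the section $t$ is topologically nilpotent. So $\exp(t\kappa)$ defines a formal line bundle on the complement of the preimage of $T$. Its direct image $\cE$ is a vector bundle on $\hat X\setminus T$.

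Suppose that (L) holds. Then $\cE$ and the action of $t$ on it are algebraic. So the line bundle $\exp(t\kappa)$ is induced by a coherent sheaf $\cF$ on $X'$.

At the generic point of $T$, trivialize $\cO(1)$ by $z$ and choose a basis of $N$ adapted to $\cM$. The completed local ring of $X$ is then $\mathbb C(T)[[x,y,f]]$, with $\kappa=\pm1/xy$ and $\sigma=\tau y^u$. Let $K$ be an algebraic closure of $\mathbb C(T)$, and map $\operatorname{Spec}K[[x,\eta,\phi]]$ to $X'$ by
$$y=\eta^q,\qquad f=\phi^q,\qquad t=\tau^{1/q}\eta^u\phi .$$
The pull-back $F$ of $\cF$ is a finite module. Modulo every power of $\phi$, and outside the closed point, it is the line bundle with transition function
$$\exp\big(\pm\tau^{1/q}\phi/(x\eta^v)\big).$$
So $F$ is free of rank one at the non-maximal primes containing $\phi$, and it agrees there with $F^{**}$. The module $F^{**}$ is free, because $K[[x,\eta,\phi]]$ is factorial. Hence this line bundle is trivial modulo $\phi^2$. This means that $1/(x\eta^v)$ vanishes in $H^2_{(x,\eta)}(K[[x,\eta]])$, which is false since $v\ge1$. \qed

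\begin{proposition}
There are a smooth complex projective fourfold $D$, an ample line bundle $L$ and a smooth surface $T\subset D$ such that $H^i(D\setminus T,L^{-\nu})=0$ for $i\le1$ and $\nu\gg0$, while {\rm(L)} fails for the cone over $(D,L)$.
\end{proposition}

\head{Proof:} In the preceding construction take $T=\PP^2$ and $N=T_{\PP^2}(-1)$. Since $\det N=\cO(1)$ is big, (L) fails. The Euler sequence gives $H^0(S^bN\otimes\cO(-1))=0$ for all $b\ge0$. So for $\nu\ge2$,
$$H^2_T(D,L^{-\nu})=\bigoplus_{b\ge0}H^0(T,S^bN\otimes\det N\otimes A^{-\nu})=0 .$$
The groups $H^i_T(D,L^{-\nu})$ and $H^i(D,L^{-\nu})$ also vanish for $i\le1$ and $\nu\gg0$. The claim follows. \qed

\section{Case of a divisor}

We keep the hypotheses of Theorem 1.5 and again assume $\cO(D)=\cO(1)$. The scheme $Z=Y\cap D$ is Cohen--Macaulay of dimension $e\ge2$. Put $N=\cO(Y)|Z$. We use Fujita's vanishing theorem [F]: for a coherent sheaf $\cF$ and an ample line bundle $A$ on a projective scheme, there is an $m_0$ such that $H^i(\cF\otimes A^m\otimes P)=0$ for all $i>0$, $m\ge m_0$ and nef line bundles $P$.

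\subhead{a) Sections}

\begin{lemma}
a) For every vector bundle $\cE$ on $\hat X\setminus Z$ there is a $\nu_0$ such that $H^0(\hat X\setminus Z,\cE(m))=H^0(W,\cE_n(m))$ whenever $n\ge m+\nu_0$.\\
b) For every vector bundle $\cV$ on an open set $U$ with $W\subset U\subset X\setminus Y$, we have $H^0(U,\cV)=H^0(\hat X\setminus Z,\hat\cV)$.
\end{lemma}

\head{Proof:} By Serre duality and Fujita's theorem, $H^i(Z,N^l(-\nu))=0$ for $i\le1$, all $l\ge0$ and $\nu\gg0$, uniformly in $l$. By induction on $l$, the same holds for $H^i(D,\cO(lY)(-\nu))$. In the limit it holds for $H^i(W,\cO(-\nu))$.

Every vector bundle $\cP$ on $W$ is a subbundle of some $\cO_W(a)^p$. So $H^i(W,\cP(-\nu))=0$ for $\nu\gg0$, first for $i=0$ and all $\cP$, and then for $i=1$. With $\cP=\cE_1$ this gives a).

By the uniformity in $l$, we have for $n\gg0$
\begin{align*}
H^0(\hat X\setminus Z,\cO(m))&=\varinjlim_lH^0(D_n,\cO(lY)(m))\\
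&=\varinjlim_lH^0(\hat X,\cO(lY)(m))=H^0(X\setminus Y,\cO(m)).
\end{align*}
The last equality is the projective case, [G2] XII 2.1. For b), write $\cV$ as the kernel of a map $\cO_U(a)^p\to\cO_U(b)^q$, and note that $U$ is integral. \qed

\medskip
In parts b) and c) we prove:

\begin{proposition}
Every vector bundle $\cE$ on $\hat X\setminus Z$ extends to a coherent sheaf on $\hat X\setminus\Sigma$, for some finite set $\Sigma\subset Z$.
\end{proposition}

A \emph{lattice} in a coherent sheaf $\cP$ on $D_n\setminus Z$ is a coherent subsheaf of $j_*\cP$ that restricts to $\cP$. The equation of $Y$ is a non-zero-divisor on a lattice.

\subhead{b) Numerically trivial normal bundle}

Suppose that $N$ is numerically trivial. Then its powers form a bounded family ([K] 4.6). So for $\cQ$ coherent with support in $Z$, the numbers $h^i(\cQ(lY))$ are bounded in $l$, and $\chi(\cQ(lY))$ is constant. Fix a lattice $\Lambda$ in $\cE_1$. By Fujita's theorem the sum
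$$\beta=\sum_{i>-\nu_0}\ \sup_l\,h^1\big(Z,(\Lambda|Z)(i)\otimes N^l\big)$$
is finite.

Fix $m>0$, put $n=m+\nu_0$, and choose a lattice in $\cE_n$ that maps onto $\Lambda$. The kernel of this map is filtered by sheaves $\Lambda_i(-i)$, $1\le i<n$, where the $\Lambda_i$ are lattices in $\cE_1$. Two lattices differ by sheaves with support in $Z$. Hence, as $l\to\infty$,
$$\sum_ih^1\big(\Lambda_i(m-i)(lY)\big)\le\sum_ih^1\big(\Lambda(m-i)(lY)\big)+O(1)\le l\beta+O(1).$$
By Lemma 6.1 a), the sections of $\Lambda(m)(lY)$ that lift to $\cE(m)$ therefore form a subspace of codimension $\le l\beta+O(1)$.

Let $\mathcal J\subset\cE_1$ be the subsheaf generated by $H^0_*(\cE)$, and let $\cC$ be the image of $\Lambda$ in $j_*(\cE_1/\mathcal J)$. Fujita's theorem on $Z$ and induction on $l$ show the following for $m\gg0$ and all $l\ge0$: the map
$$H^0(\Lambda(m)(lY))\to H^0(\cC(m)(lY))$$
is surjective, and its target has dimension $\ge l\,\chi((\cC|Z)(m))$. This map kills the liftable sections. So $\chi((\cC|Z)(m))\le\beta$ for all $m\gg0$, and $\cC|Z$ has finite support. Hence $\dim\Supp\cC\le1$ near $Z$.

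The same applies to $\cE^*$. We obtain an open set $D^0$ with $Z\subset D^0\subset D$, and maps
$$\cO(-m)^p\xrightarrow{\ \alpha\ }\cE\xrightarrow{\ \alpha'\ }\cO(m)^p$$
such that $\alpha$ and the dual of $\alpha'$ are surjective on $D^0\setminus Z$ outside a set of dimension $\le1$. By Lemma 6.1 b), $\alpha'\alpha$ is defined on $X\setminus Y$. Let $\cF$ be its image.

On $D^0\setminus Z$ the map $\alpha'$ is injective, so $\hat\cF=\operatorname{im}\alpha\subset\cE$ there. The stalks of the quotient have dimension $\le2\le\dim X-2$, and the local rings of $\hat X$ are normal. So $\cE=(\cF^{**})^\wedge$ on $D^0\setminus Z$. Extend $\cF^{**}$ coherently to $X$, and glue its completion on $D^0$ with $\cE$. This proves Proposition 6.2 in this case, with $\Sigma=\emptyset$.

\subhead{c) The remaining case}

Suppose that $N$ is not numerically trivial. Being nef, $N^{-1}$ then has positive degree on complete intersection curves in $Z$. We fibre $Z$ by such curves, contract them, and repeat the degree argument of Theorem 3.3.

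\medskip
\emph{The fibration.} Let $a\ge2$. By [Be] Th.\ 0.4 (the bound for $\mathcal F^{\rm igr}_a$), the hypersurfaces of degree $a$ that do not cut an irreducible divisor on a given projective variety of dimension $\ge2$ form a set of codimension $\ge a-1$. Apply this $e-1$ times, with $a>e$. It follows that for general forms $h_1,\dots,h_e$ of degree $a$, \emph{every} hyperplane in their linear span cuts an irreducible curve on $Z$.

Replace $D$ by $aD$, so that $f$ has degree $a$. Then $f,h_1,\dots,h_e$ is a regular sequence on $X$ and on $Y$. It defines a curve $\Delta\subset D$, and $\Sigma=\Delta\cap Z$ is finite.

Let $\tilde X\subset X\times\PP^e$ be the blow-up of $\Delta$, with projection $\rho$ to $\PP^e$. Let $t$ be the coordinate corresponding to $f$, and put $\Pi=\{t=0\}\simeq\PP^{e-1}$. Let $\tilde Y$ be the preimage of $Y$, and put $\tilde D=\rho^{-1}(\Pi)$ and $\tilde Z=\tilde Y\cap\tilde D$. These schemes are Cohen--Macaulay, and $\tilde Y\to\PP^e$ is a flat family of curves. The fibres over $\Pi$ are irreducible. So $\cO(-\tilde Y)|\tilde Y$ is relatively ample over an open set $\Omega\supset\Pi$. Since $t$ divides $f$, the bundle $\cE$ pulls back to a formal bundle along $\tilde D\setminus\tilde Z$. We still call it $\cE$, and now put $\cE_n=\cE/t^n\cE$.

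On $\tilde Z$ the line bundle $N^{-1}$ is nef and $\rho$-ample, so $N^{-1}\otimes\rho^*\cO(1)$ is ample. Fujita's theorem and Castelnuovo--Mumford regularity on $\Pi$ give:

\medskip\noindent
$(*)$ For $\cF$ coherent on $\tilde Z$ there is a $b$ such that $\rho_*(\cF\otimes N^{-l})\otimes\cO_\Pi(b)$ is globally generated for all $l\gg0$.

\medskip
\emph{The contraction.} We use Artin's criterion ([A] Cor.\ 6.10) in the following form. Let a proper morphism from an effective Cartier divisor be given. If the conormal bundle is relatively ample and the morphism extends to all infinitesimal neighbourhoods of the divisor, then its fibres can be contracted in the category of algebraic spaces.

We obtain a proper morphism $\psi:\rho^{-1}(\Omega)\to X'$ that contracts the fibres of $\tilde Y$ and is an isomorphism elsewhere. By Stein factorization we may assume $\psi_*\cO=\cO$, so that $\rho$ factors through $X'$. The space $Z'=\psi(\tilde Z)$ is finite over $\Pi$, and $\cO(-\tilde Y)$ is $\psi$-ample.

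Let $j'$ be the inclusion of the complement of $\psi(\tilde Y)$ in $X'$. Since $\dim\tilde D-\dim Z'=2$, (F) shows that $j'_*\cP$ is coherent for every vector bundle $\cP$ on $\tilde D\setminus\tilde Z$. Form the chains $\cI_n\subset j'_*\cE_1$ and $\cB_n\subset R^1j'_*\cE_1$ as in section 3, with $t$ in place of $f$. We regard sheaves killed by $t$ and supported in $Z'$ as sheaves on $\Pi$, with their usual rank and degree there. With $r_i=\rk(\cI_i/\cI_{i+1})$, Lemma 3.2 a) gives
\begin{equation}
\deg\cB_n-\deg(\cI_1/\cI_n)=\sum_{i<n}i\,r_i .
\end{equation}

\emph{The lower bound.} Choose a lattice $\Lambda$ in $\cE_1$ on $\tilde D$, and put $\cF_l=\psi_*\Lambda(-l\tilde Y)\subset\cI_1$. By relative Serre vanishing,
$$\cF_l/\cF_{l+1}=\rho_*\big((\Lambda|\tilde Z)\otimes N^{-l}\big)\qquad\text{for }l\ge l_0 .$$
By the theorem on formal functions, $\cF_l\subset\cI_n$ when $l$ is large compared with $n$. So $\cI_1/\cI_n$ is filtered by quotients of these graded pieces and of the fixed sheaf $\cI_1/\cF_{l_0}$. By $(*)$ there is a $b$, independent of $n$, with
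$$\deg(\cI_1/\cI_n)\ge-b\sum_{i<n}r_i .$$

\emph{The upper bound.} Embed $\cE_1$ as a subbundle in $\cM^{\oplus p}$, for a line bundle $\cM$ on $\tilde D$. The kernel of $R^1j'_*\cE_1\to(R^1j'_*\cM)^{\oplus p}$ is coherent, and
$$R^1j'_*\cM=\varinjlim_lR^1\psi_*\cM(l\tilde Y).$$
For $l\gg0$ the bundle $\cM\otimes N^l$ has no sections on the fibres of $\tilde Z\to\Pi$. The transition maps are then injective, with cokernel $R^1\rho_*(\cM\otimes N^l)$. By relative duality this is the dual of the vector bundle $\rho_*(\omega_{\tilde Z/\Pi}\otimes\cM^{-1}\otimes N^{-l})$.

By $(*)$, after enlarging $b$, we see that $R^1j'_*\cE_1$ is an increasing union of coherent subsheaves $\cR_l$, $l\ge l_1$, such that each $\cR_{l+1}/\cR_l$ embeds in a sum of copies of $\cO_\Pi(b)$. The degrees of the subsheaves of $\cR_{l_1}$ are bounded above. Hence
$$\deg\cB_n\le b\sum_{i<n}r_i+C .$$

\emph{Conclusion.} By (2), the sums $\sum_{i<n}(i-2b)r_i$ are bounded above. So $r_i=0$ for $i\ge n_1$. Choose $l\ge l_1$ with $\cB_{n_1}\subset\cR_l$. The sheaf $R^1j'_*\cE_1/\cR_l$ is torsion-free on $\Pi$, so all $\cB_n$ lie in $\cR_l$. Both chains are therefore stationary, say from $n_0$ on.

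Let $\bar\cE_n$ be the image of $j'_*\cE_{n+n_0}$ in $j'_*\cE_n$. It is coherent. By Lemma 3.2 b), its module of sections on an affine chart of $X'$ is $E/t^nE$, where $E$ is the module of sections of $\cE$ over that chart. Hence the $\psi^*\bar\cE_n$ form a coherent formal sheaf along $\tilde D$ that extends $\cE$.

The blow-up is an isomorphism outside $\Delta$. So we get an extension of $\cE$ to $\hat X\setminus\Delta$, which glues with $\cE$ to a coherent sheaf on $\hat X\setminus\Sigma$. This proves Proposition 6.2. \qed

\head{Proof of Theorem 1.5:} Lemma 6.1 b) gives full faithfulness. Lemma 6.1 a), applied to $\mathcal{H}om(\cE,\cE')$, gives the second bijection as in section 4. For existence, take the double dual of the extension provided by Proposition 6.2. Its stalks are reflexive modules over normal domains. So they are $(S_2)$, and the reduction modulo $f$ is pure of dimension $d=\dim X-1\ge3$. Since $\dim\Sigma\le d-3$, Theorem 3.3 applies with $T=\emptyset$. The resulting coherent sheaf on $X$ is locally free near $W$. \qed

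\bigskip\bigskip
\noindent{\bf Bibliography:}
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

[A] M. Artin: Algebraization of formal moduli II. Existence of modifications. Ann. of Math. {\bf 91}, 88--135 (1970).

[Ba] V. Baranovsky: Algebraization of bundles on non-proper schemes. Trans. Amer. Math. Soc. {\bf 362} (2010); arXiv:0802.4338.

[Be] O. Benoist: Le th\'eor\`eme de Bertini en famille. Bull. Soc. Math. France {\bf 139} (2011). Numbering as in arXiv:0911.1118.

[F] T. Fujita: Vanishing theorems for semipositive line bundles. In: Algebraic Geometry (Tokyo/Kyoto 1982), Springer Lecture Notes in Math. {\bf 1016}, 519--528 (1983).

[G1] A. Grothendieck: \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie. Publ. Math. IHES {\bf 11} (1961).

[G2] A. Grothendieck: Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA2). North-Holland: Amsterdam 1968.

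[GKP] D. Greb, S. Kebekus, T. Peternell: Movable curves and semistable sheaves. Int. Math. Res. Not. (2016); arXiv:1408.4308.

[Ha] H.A. Hamm: Extension de fibr\'es vectoriels et profondeur. arXiv:1106.3969 (2011).

[HL] D. Huybrechts, M. Lehn: The Geometry of Moduli Spaces of Sheaves, 2nd ed. Cambridge Univ. Press: Cambridge 2010.

[K] S. Kleiman: Les th\'eor\`emes de finitude pour le foncteur de Picard. SGA6, Expos\'e XIII, Springer Lecture Notes in Math. {\bf 225} (1971).

[R] Mich\`ele Raynaud: Th\'eor\`emes de Lefschetz en cohomologie coh\'erente et en cohomologie \'etale. Bull. Soc. Math. France, M\'emoire {\bf 41} (1975).

[Se] J.-P. Serre: Prolongement de faisceaux analytiques coh\'erents. Ann. Inst. Fourier {\bf 16}, 363--374 (1966).

[St] The Stacks Project, chapter ``Algebraic and Formal Geometry''.

\end{document}
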